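# A short proof of the convergence of the AEP algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the convergence theorem of Arbenz, Embrechts and Puccetti. The simplex decomposition behind their algorithm is obtained by multiplying out a single product.

## 1. Motivations and preliminaries

Let $X_1,\dots,X_d$, $d\ge2$, be positive random variables with joint distribution function $H$ and law $V_H$. In risk aggregation one needs the probability

$$\mathbb P[X_1+\dots+X_d\le s],\qquad s>0. \tag{1.1}$$

This is the mass of a simplex, whereas $H$ directly provides the masses of boxes. The AEP algorithm of Arbenz, Embrechts and Puccetti [1] approximates (1.1) by signed sums of masses of hypercubes.

The main theorem of [1], Theorem 3.2 there, states that these sums converge when $V_H$ has a bounded density and a certain volume factor is less than one. Most of the work lies in a decomposition of the simplex, which takes up the appendix of [1]. We prove that decomposition in Section 2 and deduce the main theorem in Section 3, using no result from [1]. The later sections are supplements: they recover the extrapolation theorem of [1] and show that the restriction on the volume factor cannot be dropped.

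Our notation follows [1]. Vectors are in boldface, $\mathbf e_1,\dots,\mathbf e_d$ are the unit vectors and $\mathbf 1$ is their sum. For $\mathbf i\in\{0,1\}^d$, put $\#\mathbf i=\sum_k i_k$. The hypercube and the simplex with corner $\mathbf b\in\mathbb R^d$ and size $h$ are

$$\mathcal Q(\mathbf b,h)=\begin{cases}\prod_k(b_k,b_k+h],&h>0,\\ \prod_k(b_k+h,b_k],&h<0,\end{cases}$$

$$\mathcal S(\mathbf b,h)=\begin{cases}\{\mathbf x: x_k>b_k\text{ for all }k,\ \sum_k(x_k-b_k)\le h\},&h>0,\\ \{\mathbf x: x_k\le b_k\text{ for all }k,\ \sum_k(x_k-b_k)>h\},&h<0.\end{cases}$$

Both are empty if $h=0$. The simplex has volume $|h|^d/d!$, and (1.1) equals $V_H[\mathcal S(\mathbf 0,s)]$. We write $\chi_B$ for the indicator of a set $B$. For a statement $A$, the bracket $[A]$ is $1$ if $A$ holds and $0$ otherwise. Finally, $\operatorname{sgn}0=0$.

## 2. The decomposition of a simplex

The idea is visible for $d=2$. With $t=[x_1+x_2>s]$, the product

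$$([x_1>b_1]-t)([x_2>b_2]-t)$$

is the indicator of the triangle with corner $\mathbf b$ and hypotenuse on the line $x_1+x_2=s$, on whichever side of the line $\mathbf b$ lies. In the alternating sum of these products over the four corners of a square, $t$ cancels and the indicator of the square remains.

For arbitrary $d$, fix $\alpha>0$ and define

$$r_{\mathbf i}=1-\alpha\,\#\mathbf i,\qquad m_{\mathbf i}=(-1)^{1+\#\mathbf i}(\operatorname{sgn}r_{\mathbf i})^d,\qquad \mathbf i\in\{0,1\}^d.$$

The $m_{\mathbf i}$ are the coefficients $m^j$ of [1], with the three cases of their definition written as one.

**Theorem 2.1.** *For all $\mathbf b\in\mathbb R^d$ and $h\in\mathbb R$, we have, at every point of $\mathbb R^d$,*

$$\chi_{\mathcal S(\mathbf b,h)}=\chi_{\mathcal Q(\mathbf b,\alpha h)}+\sum_{\mathbf i\ne\mathbf 0}m_{\mathbf i}\,\chi_{\mathcal S(\mathbf b+\alpha h\mathbf i,\,r_{\mathbf i}h)}. \tag{2.1}$$

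*Proof.* Fix $\mathbf x$ and put $t=[\sum_kx_k>\sum_kb_k+h]$. Then

$$(\operatorname{sgn}h)^d\,\chi_{\mathcal S(\mathbf b,h)}(\mathbf x)=\prod_{k=1}^d\big([x_k>b_k]-t\big). \tag{2.2}$$

Indeed, the product is non-zero in just two cases. It equals $1$ if $t=0$ and all $x_k>b_k$, which says exactly that $h>0$ and $\mathbf x\in\mathcal S(\mathbf b,h)$. It equals $(-1)^d$ if $t=1$ and all $x_k\le b_k$, which says exactly that $h<0$ and $\mathbf x\in\mathcal S(\mathbf b,h)$.

Replacing $(\mathbf b,h)$ by $(\mathbf b+\alpha h\mathbf i,r_{\mathbf i}h)$ leaves $\sum_kb_k+h$, and hence $t$, unchanged. Using in turn the definition of $\mathcal Q$, the distributive law and (2.2), we get

$$\begin{aligned}
(\operatorname{sgn}h)^d\,\chi_{\mathcal Q(\mathbf b,\alpha h)}(\mathbf x)
&=\prod_{k=1}^d\Big(\big([x_k>b_k]-t\big)-\big([x_k>b_k+\alpha h]-t\big)\Big)\\
&=\sum_{\mathbf i}(-1)^{\#\mathbf i}\prod_{k=1}^d\big([x_k>b_k+\alpha h\,i_k]-t\big)\\
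&=\sum_{\mathbf i}(-1)^{\#\mathbf i}\big(\operatorname{sgn}(r_{\mathbf i}h)\big)^d\,\chi_{\mathcal S(\mathbf b+\alpha h\mathbf i,\,r_{\mathbf i}h)}(\mathbf x).
\end{aligned}$$

If $h\ne0$, divide by $(\operatorname{sgn}h)^d$ and solve for the term $\mathbf i=\mathbf 0$. If $h=0$, all sets in (2.1) are empty. ∎

Integrating (2.1) against $V_H$ gives the decomposition theorem in the appendix of [1], for every distribution $H$.

## 3. Description and convergence of the AEP algorithm

Fix $\alpha\in[1/d,1)$. The algorithm builds lists $G_0,G_1,\dots$ of triples $(\mathbf b,h,\varepsilon)$, each standing for the simplex $\mathcal S(\mathbf b,h)$ with a coefficient $\varepsilon\in\{-1,0,1\}$. The list $G_0$ consists of $(\mathbf 0,s,1)$. To form $G_{n+1}$, replace each triple of $G_n$ by its *children*

$$(\mathbf b+\alpha h\mathbf i,\ r_{\mathbf i}h,\ m_{\mathbf i}\varepsilon),\qquad \mathbf i\ne\mathbf 0,$$

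keeping any repetitions. The approximations to (1.1) are

$$P_0(s)=0,\qquad P_{n+1}(s)=P_n(s)+\sum_{G_n}\varepsilon\,V_H[\mathcal Q(\mathbf b,\alpha h)].$$

For $p>0$, put

$$f_p(\alpha)=\sum_{\mathbf i\ne\mathbf 0}|r_{\mathbf i}|^p=\sum_{j=1}^d\binom dj|1-j\alpha|^p.$$

The *volume factor* of [1] is $f_d(\alpha)$. Let $\Gamma_s$ be the hyperplane $\sum_kx_k=s$. We can now prove the main theorem, together with its local form.

**Theorem 3.1.** *Suppose that $f_d(\alpha)<1$ and that $V_H$ has a density bounded by $c$. Then $P_n(s)\to V_H[\mathcal S(\mathbf 0,s)]$, and*

$$\big|V_H[\mathcal S(\mathbf 0,s)]-P_n(s)\big|\le\frac{c\,s^d}{d!}\,f_d(\alpha)^n. \tag{3.1}$$

*If the assumption on $V_H$ holds only in a neighborhood of $\Gamma_s$, then (3.1) holds for all large $n$.*

*Proof.* By induction on $n$,

$$V_H[\mathcal S(\mathbf 0,s)]-P_n(s)=\sum_{G_n}\varepsilon\,V_H[\mathcal S(\mathbf b,h)],\qquad \sum_{G_n}|h|^p=s^pf_p(\alpha)^n. \tag{3.2}$$

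The induction step is (2.1) for the first identity and the definition of $f_p$ for the second. Since $V_H[\mathcal S(\mathbf b,h)]\le c|h|^d/d!$, taking $p=d$ gives (3.1).

For the local form, let $\gamma=\max_{\mathbf i\ne\mathbf 0}|r_{\mathbf i}|$, so that $\gamma^d\le f_d(\alpha)<1$. Every triple of $G_n$ satisfies

$$\sum_kb_k+h=s,\qquad |h|\le\gamma^ns,\qquad \|\mathbf b\|_\infty\le\frac{\alpha s}{1-\gamma}.$$

Thus $\mathbf b+h\mathbf e_1$ lies in a fixed compact subset of $\Gamma_s$, and the cube $\mathbf b+[-|h|,|h|]^d$ lies within $\ell^\infty$-distance $2\gamma^ns$ of that point. For large $n$, all these cubes lie in the given neighborhood. They contain the simplexes of $G_n$, so the same estimate applies. ∎

## 4. Choice of $\alpha$

The value recommended in [1] is $\alpha^*=2/(d+1)$. Pairing the terms $j$ and $d+1-j$ gives

$$f_p(\alpha^*)=\sum_{1\le j\le d/2}\binom{d+1}{j}\Big(\frac{d+1-2j}{d+1}\Big)^p.$$

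The values we need are in Table 1.

*Table 1. The factors $f_d(\alpha^*)$ and $f_{d+2}(\alpha^*)$, rounded to three decimals.*

| $d$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $f_d(\alpha^*)$ | 0.333 | 0.500 | 0.664 | 0.852 | 1.060 | 1.290 | 1.545 |
| $f_{d+2}(\alpha^*)$ | 0.037 | 0.125 | 0.234 | 0.358 | 0.498 | 0.656 | 0.831 |

With this choice, Theorem 3.1 gives convergence for $d\le5$, as in [1]. For bounded densities, this range is best possible.

**Theorem 4.1.** *Let $d\ge6$, $\alpha=\alpha^*$ and $s>0$. There is a continuous probability density on $\mathbb R^d$, vanishing outside $\mathcal S(\mathbf 0,s)$, for which the sequence $P_n(s)$ is unbounded.*

The proof is in the Appendix. No other proof in this paper depends on it.

## 5. Convergence of the extrapolated algorithm

Keep $\alpha=\alpha^*$ and let $\kappa=(d+1)^d/(2^dd!)$. The extrapolated estimator of [1] is

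$$P_n^*(s)=P_{n-1}(s)+\kappa\sum_{G_{n-1}}\varepsilon\,V_H[\mathcal Q(\mathbf b,\alpha^*h)].$$

The next result contains Theorems 5.1 and 5.2 of [1], with an explicit constant.

**Theorem 5.1.** *Suppose that $V_H$ has a density $v_H\in C^2(\mathbb R^d)$ whose second partial derivatives are bounded in absolute value by $D$. Then, for all $\mathbf b$, $h$ and $n\ge1$,*

$$\big|V_H[\mathcal S(\mathbf b,h)]-\kappa V_H[\mathcal Q(\mathbf b,\alpha^*h)]\big|\le\frac{4D}{d!}|h|^{d+2}, \tag{5.1}$$

$$\big|V_H[\mathcal S(\mathbf 0,s)]-P_n^*(s)\big|\le\frac{4D\,s^{d+2}}{d!}\,f_{d+2}(\alpha^*)^{n-1}. \tag{5.2}$$

*In particular, $P_n^*(s)\to V_H[\mathcal S(\mathbf 0,s)]$ for $d\le8$. If the assumption holds only in a neighborhood of $\Gamma_s$, then (5.2) holds for all large $n$.*

*Proof.* We may assume $h\ne0$. The two sets in (5.1) have the same centroid $\mathbf b+h\mathbf 1/(d+1)$, and the ratio of their volumes is $\kappa$. Hence the difference in (5.1) is unchanged when an affine function is subtracted from $v_H$.

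Subtract the first-order Taylor polynomial at $\mathbf b$. On both sets $\|\mathbf x-\mathbf b\|_1\le2|h|$, so the remainder is at most $\frac D2\|\mathbf x-\mathbf b\|_1^2\le2Dh^2$ in absolute value. Each of the two terms then contributes at most $2Dh^2|h|^d/d!$, which proves (5.1).

Summing over $G_{n-1}$ and using (3.2) with $p=d+2$ gives (5.2), and Table 1 gives the convergence. Since $\gamma=(d-1)/(d+1)<1$, the local form follows from the last paragraph of the proof of Theorem 3.1. ∎

## 6. A comparison with earlier work

The only earlier proof of the decomposition known to us is the one in [1]. It treats $\mathcal S\setminus\mathcal Q$ and $\mathcal Q\setminus\mathcal S$ separately. Three lemmas, each proved by double inclusion, describe these sets and the intersections of the smaller simplexes. Inclusion–exclusion is then used twice, the second time after a reflection and a change of parameters, with separate attention to exceptional values of $\alpha$.

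Formula (2.2) replaces all of these steps. It requires no intersections of simplexes, treats both orientations and all boundary points together, and produces the signs $m_{\mathbf i}$ automatically. The volume count and the localization in Section 3 follow [1], as does the cancellation of affine terms in Section 5. In the latter, the centroid takes the place of the explicit moment integrals.

The ideas behind (2.2) have classical precedents. Expanding a product of indicators is the usual proof of inclusion–exclusion. On the half-space $t=0$, identity (2.1) reduces to the signed decomposition of a sliced cube; see Marichal and Mossinghoff [4, Lemma 1], who credit Denardo and Larraza and an earlier remark of Pólya. Reversing the edges of a cone at the cost of a sign is familiar from the Lawrence–Varchenko formula; see [2]. Our contribution is to subtract the same $t$ in every factor, so that one expansion covers both sides of the hyperplane.

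## 7. Final remarks

Convergence in every dimension is conjectured in [1, Section 8], and a convergence theorem for all $d\ge2$ is stated by Galeotti [3]. We were unable to consult the full text of [3], and so do not compare hypotheses or proofs in detail. Theorem 4.1 shows that, for the sequence $P_n(s)$ with $\alpha=\alpha^*$, no such statement holds for all bounded densities, or even for all continuous densities with compact support. It does not address smoother densities or other values of $\alpha$.

## Appendix: Proof of Theorem 4.1

By scaling, take $s=1$. Write $\alpha=\alpha^*$, $f_p=f_p(\alpha^*)$ and $\gamma=1-\alpha=(d-1)/(d+1)$. Let $U$ be the interior of $\mathcal S(\mathbf 0,1)$ and put

$$E_n=\sum_{G_n}\varepsilon\,\chi_{\mathcal S(\mathbf b,h)}.$$

By (3.2), the error of the algorithm for a density $v$ is $\int E_nv$. It suffices to prove that

$$\sup_n\int_U|E_n|=\infty. \tag{A.1}$$

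Indeed, $\int_U|E_n|$ is the norm of the functional $w\mapsto\int E_nw$ on the Banach space of continuous real functions vanishing outside $U$. By the uniform boundedness principle, (A.1) yields a $w$ for which $\int E_nw$ is unbounded. The positive or the negative part of $w$, normalized, is the required density.

We use three elementary facts.

**(a)** Put $y(\mathbf x)=1-\sum_kx_k$. On a simplex of $G_n$, we have $y=h-\sum_k(x_k-b_k)$. So $0\le y<h$ there if $h>0$, and $y<0$ if $h<0$.

**(b)** Every triple of size $h$ has a child of size $+\gamma|h|$, given by $\mathbf i=\mathbf e_1$ or $\mathbf i=\mathbf 1$.

**(c)** For some $\ell$ and $\eta>0$, there is a triple $T\in G_\ell$ of size $\gamma^\ell$ all of whose descendants satisfy $\min_kb_k\ge\eta$. To find it, take the steps $\mathbf e_1,\dots,\mathbf e_d$, followed by $\ell-d$ steps $\mathbf e_1$. Every coordinate of the corner is then at least $\alpha\gamma^{d-1}$. Later steps change it by at most $\alpha\gamma^\ell/(1-\gamma)=\gamma^\ell$ in total, so any large $\ell$ will do.

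*The case $d\ge7$.* Call the $d+1$ steps $\mathbf e_1,\dots,\mathbf e_d,\mathbf 1$ *extreme*. They have $|r_{\mathbf i}|=\gamma$ and $m_{\mathbf i}=\operatorname{sgn}r_{\mathbf i}$. All other steps have $|r_{\mathbf i}|\le\rho\gamma$, where $\rho=(d-3)/(d-1)$.

By (a), a simplex of $G_n$ that meets $L_n=\{y>\rho\gamma^n\}$ has $h>\rho\gamma^n$. It therefore arises from extreme steps only, and has $h=\gamma^n$ and $\varepsilon=1$. So the terms of $E_n$ do not cancel on $L_n$.

For $n>\ell$, fact (b) shows that at least $(d+1)^{n-\ell-1}$ descendants of $T$ in $G_n$ have $h=\gamma^n$. By (c), each meets $L_n$ in a subset of $U$, of volume $((1-\rho)\gamma^n)^d/d!$. Hence

$$\int_U|E_n|\ge\frac{(1-\rho)^d}{d!\,(d+1)^{\ell+1}}\big((d+1)\gamma^d\big)^n.$$

The quantity $-d\log\gamma=2\sum_{j\ge0}d^{-2j}/(2j+1)$ decreases with $d$. Thus $(d+1)\gamma^d\ge8(3/4)^7>1$, and (A.1) follows.

*The case $d=6$.* Here $|r_{\mathbf i}|\in\{5/7,3/7,1/7\}$. We have $m_{\mathbf i}=-\operatorname{sgn}r_{\mathbf i}$ if $|r_{\mathbf i}|=3/7$, and $m_{\mathbf i}=\operatorname{sgn}r_{\mathbf i}$ otherwise. So a triple of $G_n$ with $h>0$ satisfies

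$$h=5^j3^k/7^n,\qquad \varepsilon=(-1)^k$$

for some integers $0\le j,k\le n$. We test $E_n$ against a function whose oscillation follows these signs. Write $\iota=\sqrt{-1}$.

The number $\theta=\log5/\log9$ is irrational. Its continued-fraction convergents $p/q$ satisfy $|q\theta-p|<1/q$. Consecutive denominators are coprime, so infinitely many $q$ are odd. For a large such $q$, let

$$\tau=q\pi/\log3,\qquad n=\lfloor q/6\rfloor.$$

Then $3^{\iota\tau}=-1$ and $5^{\iota\tau}=e^{2\pi\iota(q\theta-p)}$. For every triple of $G_n$ with $h>0$, this gives

$$\operatorname{Re}\big(\varepsilon\,(7^nh)^{\iota\tau}\big)=\cos\big(2\pi j(q\theta-p)\big)\ge\tfrac12. \tag{A.2}$$

For the same triples, the beta integral gives

$$\int_{\mathcal S(\mathbf b,h)}y^{\iota\tau}\,d\mathbf x=\int_0^hu^{\iota\tau}\frac{(h-u)^5}{5!}\,du=\frac{h^{6+\iota\tau}}{(1+\iota\tau)\cdots(6+\iota\tau)}. \tag{A.3}$$

Let $\varphi(\mathbf x)=\max(0,\min_kx_k)$. On $\{y>0\}$ we have $0\le\varphi\le\chi_U$, and on $\mathcal S(\mathbf b,h)$ we have $|\varphi-\varphi(\mathbf b)|\le|h|$. Replace $\varphi$ by $\varphi(\mathbf b)$ on each simplex and bound the resulting error by (3.2). Then (a), (A.3) and (A.2) yield

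$$\int_U|E_n|\ \ge\ \Big|\int_{\{y>0\}}E_n\,\varphi\,y^{\iota\tau}\,d\mathbf x\Big|\ \ge\ \frac1{2(6+\tau)^6}\sum_{G_n,\ h>0}\varphi(\mathbf b)\,h^6-\frac{f_7^{\,n}}{6!}.$$

The descendants of $T$ in $G_{n-1}$ have $\sum|h|^6=\gamma^{6\ell}f_6^{\,n-\ell-1}$. By (b) and (c), the sum in the last display is therefore at least $\eta\,\gamma^{6(\ell+1)}f_6^{\,n-\ell-1}$. Finally,

$$f_6=\frac{124719}{117649}>1,\qquad f_7\le\frac57f_6<1,\qquad \tau=O(n).$$

Letting $q\to\infty$ proves (A.1). ∎

## References

[1] Arbenz, P., Embrechts, P. and Puccetti, G. (2011). The AEP algorithm for the fast computation of the distribution of the sum of dependent random variables. *Bernoulli* **17** 562–591. arXiv:1106.2920.

[2] Beck, M., Haase, C. and Sottile, F. (2005). Theorems of Brion, Lawrence, and Varchenko on rational generating functions for cones. arXiv:math/0506466.

[3] Galeotti, M. (2015). Computing the distribution of the sum of dependent random variables via overlapping hypercubes. *Decisions in Economics and Finance* **38** 231–255. Earlier versions: University of Florence working papers 2013-01 and 2014-01.

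[4] Marichal, J.-L. and Mossinghoff, M. J. (2008). Slices, slabs, and sections of the unit hypercube. *Online Journal of Analytic Combinatorics* **3**. arXiv:math/0607715.
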